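\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,xcolor,framed}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue!45!black]{hyperref}
\definecolor{shadecolor}{gray}{0.9}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of Logarithmic Comparison-Query Complexity\\ for EF1 Allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of allocating $m$ indivisible items among $n$ agents so that the outcome is \emph{envy-free up to one item} (EF1), when all we can do is ask an agent to compare two bundles.
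Lin, Liu, Tao, and Zhou recently proved that $O(n^8\log m)$ comparisons suffice for additive goods and for additive chores.
We give a short proof of their theorem that treats both settings together and uses no outside result except Hall's theorem.
Our algorithm is deterministic, runs in polynomial time, and makes $O(n^6\log^2 n\log m)$ comparisons.
For arbitrary monotone preferences, the same argument gives $O(n^5\log n\log^2 m)$ comparisons.
\end{abstract}

\section{Introduction}

Fair division asks how $m$ indivisible items should be shared among $n$ agents who disagree about what the items are worth.
The items may be \emph{goods}, which the agents want, or \emph{chores}, which they would rather avoid.
Since some envy may be unavoidable, the usual target is \emph{envy-freeness up to one item} (EF1)~\cite{LMMS04,Bud11}: deleting a single item must be enough to end one agent's envy of another.
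Such allocations exist for all monotone preferences and can be built by handing out the items one at a time~\cite{LMMS04,BSV21}.

When $m$ is much larger than $n$, one would like to avoid examining every item, and to avoid asking for numbers.
The \emph{comparison-query model} of Bu, Li, Liu, Song, and Tao~\cite{BLLST24} captures both wishes by counting questions of the form ``which of these two bundles do you prefer?''
For fixed $n\ge2$, EF1 requires $\Omega(\log m)$ such questions, and this bound was first matched for up to three additive agents~\cite{BLLST24,LLTZ26a}.
Lin, Liu, Tao, and Zhou~\cite{LLTZ26b} then matched it for every $n$, using $O(n^8\log m)$ comparisons for additive goods and for additive chores.

Their proof is long, and it gives no polynomial bound on the running time.
Dupr\'e la Tour and Igarashi~\cite{DI26} found a much shorter argument with a polynomial-time algorithm, but with a weaker query guarantee: it covers goods only and uses $O(n^5\log^2m)$ \emph{value} queries.
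They ask whether the optimal dependence on $m$ can be combined with polynomial time.

\begin{shaded}
\noindent\textbf{Main Question.}
\emph{Does the logarithmic comparison-query bound have a short elementary proof, and can it be attained in polynomial time?}
\end{shaded}

\subsection{Our Contributions and Techniques}

We show that the answer to both parts is yes, and we improve the dependence on $n$ along the way.

\begin{shaded}
\noindent\textbf{Main Result} (Theorem~\ref{thm:main})\textbf{.}
\emph{For additive goods and for additive chores, a deterministic polynomial-time algorithm finds an EF1 allocation with $O(n^6\log^2n\log m)$ comparison queries.}
\end{shaded}

Additivity is used only to bound the number of phases of the algorithm.
Without it we obtain $O(n^5\log n\log^2m)$ comparisons (Theorem~\ref{thm:monotone}).
We know of no earlier polylogarithmic bound for an arbitrary number of agents with distinct monotone preferences.

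It helps to recall how the proof in~\cite{LLTZ26b} goes.
It removes heavy items and splits the rest into $n-1$ bundles that all agents consider balanced, using a derandomized variance argument guided by auxiliary costs.
It then keeps a prefix of each bundle and merges the suffixes into an $n$-th bundle.
A topological theorem of Meunier and Su~\cite{MS19} supplies suitable cuts, and a monotonicity theorem for these cuts drives a search among up to $m^{n-1}$ candidates.
Goods need a separate argument.

We keep four ideas from that paper:
the layout with $n-1$ prefixes and a remainder;
the requirement that the prefixes can be matched whichever agent takes the remainder;
the device of letting the agents notice a new item one after another;
and the comparison of a coarse and a fine solution inside a common refinement.
Three short arguments replace everything else.

\paragraph{Establishing EF1 via an Auction.}
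When $n$ agents choose among $n-1$ piles, some pile is chosen twice.
We make that pile slightly worse and repeat.
A counting argument shows that, after an initial stretch, this auction visits exactly the states that satisfy Hall's condition with one agent to spare (Lemma~\ref{lem:chain}).
These states therefore form a single chain.
This gives existence and uniqueness at once, with no topology.
An EF1 allocation appears at the step of the chain where the remainder becomes small.

\paragraph{Searching via Reweighting.}
The step we want is determined by at most $n$ items.
We group the items into blocks of small weight, run the auction on the blocks, and double the weights in the blocks that determine the outcome.
By uniqueness, each unsuccessful round doubles the weight of one of the items we are looking for.
Hence $O(n\log m)$ rounds suffice (Lemma~\ref{lem:search}).

\paragraph{Refilling Piles Instead of Balancing Them.}
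A pile may run out before the remainder becomes small.
Balanced bundles prevent this, but we simply let it happen and refill the piles from the remainder.
Each refill has to be significant for only one agent.
A heavy item can be offered to several piles, because we stop as soon as one pile runs out.
Thus no item is ever set aside, and $O(n^2\log n)$ refills are enough.

\subsection{Related Work}

\paragraph{Query Complexity for Indivisible Items.}
Oh, Procaccia, and Suksompong~\cite{OPS21} obtained EF1 with $O(\log m)$ value queries for three additive agents, and with $O(\log^2m)$ for three monotone agents.
For identical monotone valuations, Yamagata and Sumita~\cite{YS26} need $O(n\log n\log(m/n))$ comparisons.
Feige's communication lower bound~\cite{Fei25} implies that $\Omega(n\log(m/n))$ comparisons are necessary for goods.
Igarashi~\cite{Iga23} proved the existence of discrete divisions that remain EF1 whichever agent leaves.

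\paragraph{Query Complexity for Divisible Items.}
Filos-Ratsikas, Hollender, Latifian, and Tyrovolas~\cite{FHLT26} also use $n-1$ pieces that tolerate the departure of any agent, together with a remainder.
They obtain connected, approximately envy-free cake divisions for up to five agents.
Aziz~\cite{Azi26} trims $n$ pieces of cake to an envy-free allocation with polynomially many Robertson--Webb queries, by filtering candidate assignments.
Our refills use the halving protocol of Even and Paz~\cite{EP84}.

\paragraph{Techniques Beyond Fair Division.}
Our auction is a variant of the adjustment processes of Crawford and Knoer~\cite{CK81} and of Demange, Gale, and Sotomayor~\cite{DGS86}.
Its analysis uses the familiar argument that such a process cannot overshoot, known for abelian networks as the least action principle~\cite{BL16}.
The reweighting scheme is Clarkson's~\cite{Cla95}.
Reweighting of cut positions was applied to contiguous, approximately proportional allocations in~\cite{LLTZ26a}.

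\section{Preliminaries}

Let $N=[n]=\{1,\dots,n\}$ be the agents and let $M$ be the set of $m$ items.
Agent $i$ has a function $f_i:2^M\to\mathbb R_{\ge0}$, which is her valuation if the items are goods and her cost if they are chores.
In both settings we call $f_i(X)$ the \emph{size} of $X$ for $i$.
Every $f_i$ is \emph{monotone}, that is, $f_i(X)\le f_i(Y)$ whenever $X\subseteq Y$.
It is \emph{additive} if $f_i(X)=\sum_{e\in X}f_i(\{e\})$ for all $X$.
An \emph{allocation} is a partition $(X_1,\dots,X_n)$ of $M$ into possibly empty bundles.

\begin{definition}[EF1]
An allocation is \emph{EF1} if for all $i,j\in N$ there is a set $D$ of at most one item such that $f_i(X_i)\ge f_i(X_j\setminus D)$ in the case of goods, or $f_i(X_i\setminus D)\le f_i(X_j)$ in the case of chores.
\end{definition}

\begin{definition}[Comparison Model]
A \emph{query} names an agent $i$ and bundles $X,Y\subseteq M$, and reveals whether $f_i(X)\le f_i(Y)$.
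\end{definition}

This is the model of~\cite{LLTZ26b}, where the agent returns her preferred bundle and breaks ties toward the first argument.
We use Hall's theorem~\cite{Hal35}: if every subset $J$ of one side of a finite bipartite graph has at least $|J|$ neighbors, then some matching covers that side.

The cases $n=1$ and $m\le n$ are trivial, so let $m>n\ge2$ and put $d=n-1$.
With $n$ queries we can also ensure that
\begin{equation}\label{eq:nontrivial}
f_i(M)>f_i(\emptyset)\quad\text{for some agent $i$ (goods), or for every agent $i$ (chores).}
\end{equation}
Indeed, if this fails, then giving everything to an agent with $f_i(M)=f_i(\emptyset)$ is envy-free.

\section{From Robust States to EF1 Allocations}\label{sec:robust}

In this section we fix $d$ lists of items and study the ways of taking a prefix of each.
Only monotonicity is needed.

\subsection{Piles, Systems, and States}

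The lists $P_1,\dots,P_d$ are called \emph{piles}.
Pile $P_j$ consists of a dummy item $o_j$ followed by one or more distinct items of $M$.
An item may occur in several piles only if it is the last entry of each of them.
Dummies are ignored when sizes are evaluated, and they are deleted from the output.
A \emph{system} cuts every pile into \emph{blocks} of consecutive entries, with $\{o_j\}$ as the first block.
In the \emph{finest system}, every block is a single entry.

\begin{definition}[State]
Fix a system.
A \emph{position} of a pile is a pair $(t,s)$, where $t$ is the index of one of its blocks, called the \emph{current block}, and $s\in\{0,\dots,n\}$.
Positions are ordered lexicographically, and a \emph{step} moves one pile to an adjacent position.
A \emph{state} $x=(x_1,\dots,x_d)$ gives a position to every pile. States are compared coordinatewise.

If $x_j=(t,s)$, then $B_j(x)$ and $B_j^-(x)$ are the prefixes of $P_j$ formed by its first $t$ and its first $t-1$ blocks.
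Agent $i$'s \emph{view} of pile $j$ is $B_j(x)$ if $i\le s$, and $B_j^-(x)$ if $i>s$.
The \emph{pool} is $R(x)=M\setminus\bigcup_jB_j(x)$.
\end{definition}

Thus, as a pile moves up, a block first leaves the pool, and then the agents notice it one at a time.
Since $(t,n)$ and $(t+1,0)$ give the same views, we have two facts.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} A step changes the view of at most one agent. If it changes a view, it does not change the pool.
\item\label{S2} At a position adjacent to $x_j=(t,s)$, every view of pile $j$ is still $B_j(x)$ or $B_j^-(x)$. Which of the two it is depends only on $s$, the agent, and the direction of the step.
\end{enumerate}

Agent $i$ ranks a prefix $X$ of $P_j$ by the triple $(f_i(X),|X|,-j)$, ordered lexicographically, where $|X|$ counts the dummy.
She prefers higher triples for goods and lower triples for chores.
This strict ranking does not depend on the system, and one query compares two prefixes.
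At a state $x$, she is a \emph{fan} of the pile whose view she prefers most, and $\mu_i(x)$ is the size of that view.
So $\mu_i(x)$ is the largest size among her views for goods, and the smallest for chores.

Call a position \emph{better} than another if it is higher (goods) or lower (chores).
Improving a pile never makes it less attractive to any agent.
In particular, a fan of a pile remains a fan when this pile improves or other piles worsen.

\begin{definition}[Robust State]
Agent $i$ \emph{accepts} pile $j$ at $x$ if pile $j$ is not in its best position and she would be a fan of it after improving it by one step.
A state is \emph{robust} if, for every nonempty $J\subseteq[d]$, at least $|J|+1$ agents accept a pile in $J$.
\end{definition}

At a robust state, no pile is in its best position.
Moreover, every pile is accepted by at least two agents, so it has a fan by~\ref{S1}.

In every system, the \emph{initial state} $x^0$ with $x^0_j=(1,j)$ is robust.
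To see this, note that agent $i$ sees the dummy of pile $k$ exactly when $i\le k$, and that all her views have the same size.
For goods she chooses the first pile that she sees as nonempty, and for chores the last pile that she sees as empty.
In both settings, agents $j$ and $j+1$ accept pile $j$.
Hence every agent in $J\cup\{1+\max J\}$ accepts a pile in $J$.

\subsection{The Chain of Robust States}

The \emph{auction} starts with every pile in its best position.
At each state it selects the first pile with at least two fans, which exists because $n>d$.
It stops if this pile is in its worst position, and otherwise worsens it by one step.
By~\ref{S1}, the pile loses at most one fan in this step, and the other piles lose none.
Therefore,
\begin{equation}\label{eq:fan}
\text{once the auction has moved a pile, that pile always has a fan.}
\end{equation}

\begin{lemma}\label{lem:chain}
The robust states are exactly the states of the auction at which every pile has moved at least once.
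In particular, they form a chain in which consecutive states differ by one step.
\end{lemma}

\begin{proof}
Let $y$ be a state of the auction at which every pile has moved, and let $J\subseteq[d]$ be nonempty.
Among the steps leading to $y$, consider the last one that moves a pile in $J$, and let $w$ be the state just before it.
At $w$, the pile about to move has at least two fans.
Every other pile in $J$ has already moved, so it has a fan by~\eqref{eq:fan}.
Thus at least $|J|+1$ agents are fans of piles in $J$ at $w$.
If we start from $y$ and improve a pile $k\in J$ by one step, then $k$ is no worse than at $w$, and every other pile is no better than at $w$.
So every fan of $k$ at $w$ accepts $k$ at $y$, and $y$ is robust.

Conversely, let $y$ be robust.
Let $x$ be the last state of the auction at which no pile is worse than at $y$, and let $j$ be the pile selected at $x$.
Then $x_j=y_j$, since otherwise the auction would continue to another such state.
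Let $J=\{k:x_k\ne y_k\}$, and suppose that $J\ne\emptyset$.
The piles in $J$ are at least one step better at $x$ than at $y$, and the others are in the same position.
Hence an agent who accepts some $k\in J$ at $y$ prefers $k$ to every pile outside $J$ at $x$.
It follows that at least $|J|+1$ agents are fans of piles in $J$ at $x$.
No pile outside $J$ is in its best position, so each has a fan at $x$ by~\eqref{eq:fan}, and $j$ has at least two.
This accounts for $(|J|+1)+(d-|J|)+1=n+1$ different agents, a contradiction.
So $x=y$, and every pile has moved because none is in its best position.
\end{proof}

\subsection{The Existence of EF1 Allocations}

We now follow the chain upward until the pool becomes small or a pile runs out.

\begin{definition}[Transition]
A state $x$ is \emph{open} if $f_i(R(x))>\mu_i(x)$ holds for some agent $i$ (goods), or for every agent $i$ (chores).
Pile $j$ is \emph{full} at $x$ if $B_j(x)=P_j$.
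A state is \emph{early} if it is open and no pile is full.
A \emph{transition} is a pair $(x,x')$ of robust states such that $x'$ is one step above $x$, the state $x$ is early, and $x'$ is not.
\end{definition}

\begin{lemma}\label{lem:transition}
Every system has exactly one transition $(x,x')$, and every early robust state $y$ satisfies $y\le x$.
\end{lemma}

\begin{proof}
When the state increases, the views grow and the pool shrinks, so no $\mu_i$ decreases and no $f_i(R)$ increases.
Hence every state below an early state is early.
By Lemma~\ref{lem:chain}, it remains to find one robust state that is early and one that is not.
The state $x^0$ is early by~\eqref{eq:nontrivial}, since every pile has at least two blocks.
For chores, the last state of the auction has a pile in its highest position.
For goods, the first robust state of the auction has a pile that is one step below its highest position.
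In both cases this pile is full and the state is robust.
\end{proof}

\begin{lemma}\label{lem:ef1}
Let $(x,x')$ be the transition of the finest system.
If $x'$ is not open, then the bundles $B_1(x),\dots,B_d(x),R(x)$ can be assigned to the agents so as to form an EF1 allocation.
\end{lemma}

\begin{proof}
Write $B_j,B_j^-,R,\mu_i$ for the quantities at $x$, and $R',\mu_i'$ for those at $x'$.
No pile is full at $x$, so the $B_j$ are disjoint, and the $n$ bundles partition $M$.
Each $B_j^-$ is $B_j$ without one entry, and $R'$ is $R$ without at most one item.

Since $x$ is open and $x'$ is not, some agent $a$ satisfies
\[
f_a(R)>\mu_a\qquad\text{and}\qquad f_a(R')\le\mu_a'.
\]
Every other agent $i$ has $\mu_i'=\mu_i$.
Indeed, if the step changes a view, then $R'=R$ by~\ref{S1}, so $\mu'_a\neq\mu_a$ and the changed view is $a$'s.
Give $R$ to $a$.
By robustness and Hall's theorem, the bundles $B_j$ can be matched to the other $d$ agents so that each agent accepts her pile at $x$.

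Let $i\ne a$ receive $B_j$, and let $V$ be her view of pile $j$ after improving it by one step.
She weakly prefers $V$ to each of her views at $x$, and $B_j^-\subseteq V\subseteq B_j$ by~\ref{S2}.
\begin{itemize}
\item \textbf{Goods.}
Every agent $h$ has $\mu_h\ge f_h(B_k^-)$ for all $k$.
Agent $a$ has $f_a(R)>\mu_a$.
Agent $i$ has $f_i(B_j)\ge f_i(V)\ge\mu_i=\mu_i'\ge f_i(R')$, where the last inequality holds because $x'$ is not open.
So nobody envies any $B_k^-$ or $R'$.
\item \textbf{Chores.}
By~\ref{S2}, every agent $h$ has $\mu_h\le\mu_h'\le f_h(B_k)$ for all $k$.
Agent $a$ has $f_a(R')\le\mu_a'$.
Agent $i$ has $f_i(B_j^-)\le f_i(V)\le\mu_i<f_i(R)$, where the last inequality holds because $x$ is open.
So nobody envies another bundle after dropping at most one of her own chores.\qedhere
\end{itemize}
\end{proof}

\section{The Computation of EF1 Allocations}

Two tasks remain.
We must find the transition of the finest system with few queries, and we must make progress when that transition is caused by a full pile.

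\subsection{Finding the Transition by Reweighting}

The \emph{marked blocks} of a system are the current blocks of the two states in its transition.
There are at most two in each pile, and at most $d+1=n$ in total.

\begin{lemma}\label{lem:local}
Consider two systems on the same piles.
If every marked block of the first is a block of the second, then their transitions have the same current blocks and the same values of $s$.
\end{lemma}

\begin{proof}
Carry both states of the first transition to the second system, keeping the current block and the value of $s$ in each pile.
They are still one step apart.
The sets $B_j$ and $B_j^-$, the pool, and the views are unchanged, and by~\ref{S2} so are the views one step away.
Whether a pile is in its best position depends only on $s$ and on whether its current block is the first or the last, so this is unchanged too.
Hence the two states form a transition of the second system, which is unique by Lemma~\ref{lem:transition}.
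\end{proof}

Algorithm~\ref{alg:search} gives a weight to every entry of every pile.
An item that ends several piles counts as a separate entry in each.

\begin{algorithm}[ht]
\caption{Search by Reweighting}\label{alg:search}
\KwIn{Piles $P_1,\dots,P_d$}
\KwOut{The transition of the finest system}
Give every entry weight $1$\;
\While{true}{
  In each pile $j$, with total weight $W_j$, make singleton blocks of $o_j$ and of each entry at which the running weight first reaches $hW_j/(4n)$ for some $h\in[4n]$\;
  Make each maximal run of the remaining entries a block\;
  Compute the transition $(x,x')$ of this system\;
  \lIf{all marked blocks are singletons}{\Return $(x,x')$}
  Double the weight of every entry in a marked block that is not a singleton\;
}
\end{algorithm}

\begin{lemma}\label{lem:search}
Algorithm~\ref{alg:search} finds the transition of the finest system with $O(n^4\log n\log m)$ queries.
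\end{lemma}

\begin{proof}
The returned pair is correct by Lemma~\ref{lem:local}.
In each round, every pile has $O(n)$ blocks, so there are $O(n^2)$ prefixes made of whole blocks.
All agents sort these prefixes, using $O(n^3\log n)$ queries in total.
We can then run the auction without further queries and list the $O(n^3)$ robust states.
Testing whether a state is early takes $n$ queries, so binary search along the chain finds the transition with $O(n\log n)$ more.

It remains to show that there are $O(n\log m)$ rounds.
Let $E$ be the set of at most $n$ entries that are marked in the finest system.
We claim that every unsuccessful round doubles the weight of an entry of $E$.
Otherwise, refine the system of that round by making each entry of $E$ a singleton block.
This splits none of its marked blocks.
The refined system therefore contains the marked blocks of both the current system and the finest one.
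By Lemma~\ref{lem:local}, these two sets of marked blocks coincide.
So all marked blocks of the round are singletons, a contradiction.

A block of pile $j$ that is not a singleton has weight less than $W_j/(4n)$.
Thus a round multiplies $W_j$ by at most $1+1/(2n)$, and initially $W_j\le m+1$.
After $q$ unsuccessful rounds, the product of the weights in $E$ is therefore at least $2^q$ and at most
\[
\Bigl((m+1)\bigl(1+\tfrac1{2n}\bigr)^{q}\Bigr)^{n}\le(m+1)^n e^{q/2}.
\]
Since $\ln2>1/2$, we get $q=O(n\log m)$.
\end{proof}

\subsection{The Construction of Refills}

The next lemma adapts the protocol of Even and Paz~\cite{EP84}.
Allowing the lists to share their last entries is what makes heavy items harmless.

\begin{lemma}\label{lem:refill}
Suppose that the $f_i$ are additive.
Given a nonempty set $R\subseteq M$ and agents $a_1,\dots,a_d$, not necessarily distinct, $O(n\log n\log m)$ queries suffice to find nonempty lists $Q_1,\dots,Q_d$ of items of $R$ such that
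\[
f_{a_j}(Q_j)\ge f_{a_j}(R)/(4n)\qquad\text{for all }j\in[d],
\]
and an item occurs in two lists only if it is the last entry of both.
\end{lemma}

\begin{proof}
Arrange $R$ on a line.
We recursively divide an interval $I$ among a set $J$ of indices, starting with $I=R$ and $J=[d]$.
If $J=\{j\}$, set $I_j=I$.
Otherwise, for each $j\in J$, find by binary search the first item $e_j$ such that the part of $I$ up to and including $e_j$ is at least as large for $a_j$ as the rest of $I$.
The prefix ending at $e_j$ and the suffix starting at $e_j$ then both have size at least $f_{a_j}(I)/2$.
Sort $J$ by the location of $e_j$, let $J'$ be the first $\lceil|J|/2\rceil$ indices, and let $e$ be the rightmost of their items $e_j$.
Divide the prefix ending at $e$ among $J'$, and the suffix starting at $e$ among $J\setminus J'$.

There are at most $\lceil\log_2d\rceil$ levels, each with at most $d$ binary searches.
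Every index keeps at least half of its size at each level, so $f_{a_j}(I_j)\ge f_{a_j}(R)/(2n)$.
An item common to two of the intervals $I_j$ is an endpoint of both.
Let $Q_j$ consist of the items of $I_j$ other than its endpoints, followed by an endpoint of maximum size for $a_j$.
Then $f_{a_j}(Q_j)\ge f_{a_j}(I_j)/2$.
\end{proof}

\subsection{The Complete Algorithm and Query Complexity}

Algorithm~\ref{alg:main} works in \emph{phases}, one per iteration of its loop.
It maintains a state $y$ of the finest system.
Each phase keeps the lists $B_j(y)$ and the values of $s$, and replaces the unused part of every pile by a refill.

\begin{algorithm}[ht]
\caption{Computation of EF1 Allocations for Goods or Chores}\label{alg:main}
\KwIn{An instance satisfying~\eqref{eq:nontrivial}}
\KwOut{An EF1 allocation of $M$}
$y\gets x^0$, so that $B_j(y)=\{o_j\}$ and $R(y)=M$\;
\While{true}{
  For each $j\in[d]$, choose as $a_j$ an agent $i$ with $f_i(R(y))>\mu_i(y)$ (goods), or a fan of pile $j$ at $y$ (chores)\;\label{line:choose}
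  Apply Lemma~\ref{lem:refill} to $R(y)$ and $a_1,\dots,a_d$ to obtain $Q_1,\dots,Q_d$\;\label{line:refill}
  For each $j\in[d]$, let $P_j$ be the list $B_j(y)$ followed by $Q_j$\;
  $(x,x')\gets$ the output of Algorithm~\ref{alg:search} on $P_1,\dots,P_d$\;
  \lIf{$x'$ is not open}{\Return the allocation of Lemma~\ref{lem:ef1}}
  $y\gets x'$\;
}
\end{algorithm}

\begin{lemma}\label{lem:phase}
Every phase is well defined.
A phase that does not return ends with $x'\ge y$ and with exactly one full pile $r$, so that all of $Q_r$ leaves the pool.
\end{lemma}

\begin{proof}
We show by induction that each phase starts with $y$ robust and open, and with the sets $B_j(y)$ pairwise disjoint.
This holds for $x^0$.
Given these properties, the agents $a_j$ exist, the pool is nonempty, and the new lists $P_j$ are valid piles.
By~\ref{S2}, changing the unused parts of the piles alters no view within one step of $y$.
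No pile is full at $y$ after the change, because the refills are nonempty.
In particular, the change puts no pile in its best position.
So $y$ is robust and early for the new piles, and Lemma~\ref{lem:transition} gives $y\le x\le x'$.

If the phase does not return, then $x'$ is robust and open but not early, so some pile is full at $x'$.
None is full at $x$, and the two states differ in one pile only.
Hence exactly one pile is full at $x'$.
Since piles share only their last entries, the sets $B_j(x')$ are disjoint.
\end{proof}

\begin{theorem}\label{thm:main}
For goods with nonnegative additive valuations and for chores with nonnegative additive costs, an EF1 allocation can be computed deterministically, in time polynomial in $n$ and $m$, with $O(n^6\log^2n\log m)$ comparison queries.
In particular, $O(n^8\log m)$ queries suffice.
\end{theorem}

\begin{proof}
The output of Algorithm~\ref{alg:main} is EF1 by Lemma~\ref{lem:ef1}, so we only need to count the phases.
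By Lemma~\ref{lem:phase}, from one phase to the next the lists $B_j(y)$ are only extended, the pool shrinks, and no $\mu_i(y)$ decreases.
In both settings, the choice in line~\ref{line:choose} guarantees
\begin{equation}\label{eq:claimant}
f_{a_j}(B_j^-(y))\le\mu_{a_j}(y)<f_{a_j}(R(y))\qquad\text{for all }j\in[d].
\end{equation}

Charge each phase that does not return to the agent $a_r$, where $r$ is the pile that becomes full.
Fix an agent $a$ and put $\gamma=1/(4n)$.
Let $R_h$ and $\lambda_h$ be the pool and the value of $\mu_a$ at the start of the $h$-th phase charged to her.
By~\eqref{eq:claimant} and Lemmas~\ref{lem:refill} and~\ref{lem:phase},
\[
0\le\lambda_h<f_a(R_h)\qquad\text{and}\qquad f_a(R_{h+1})\le(1-\gamma)f_a(R_h).
\]
If she is charged at least $2d+1$ times, then three of her first $2d+1$ phases fill the same pile $r$.
Number them $g<g'<h$.
The refill of phase $g'$ is nonempty, so at the start of phase $h$ the list $B_r^-(y)$ contains the entire refill of phase $g$.
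By~\eqref{eq:claimant}, this gives $\lambda_h\ge\gamma f_a(R_g)\ge\gamma f_a(R_h)$.
If she is charged an $(h+k)$-th time, then
\[
\gamma f_a(R_h)\le\lambda_h\le\lambda_{h+k}<f_a(R_{h+k})\le e^{-\gamma k}f_a(R_h),
\]
and so $k<4n\ln(4n)$.
Thus each agent is charged $O(n\log n)$ times, and there are $O(n^2\log n)$ phases.

Line~\ref{line:choose}, the test for openness, and the acceptances needed for the final matching take $O(n^2)$ queries.
By Lemmas~\ref{lem:search} and~\ref{lem:refill}, a phase therefore takes $O(n^4\log n\log m)$ queries, which gives the stated bound.
Apart from its queries, the algorithm only manipulates lists, runs auctions of $O(n^3)$ steps, computes with weights of $O(n\log m)$ bits, and finds one bipartite matching.
Its running time is therefore polynomial.
\end{proof}

\begin{theorem}\label{thm:monotone}
For goods with monotone valuations and for chores with monotone costs, an EF1 allocation can be computed with $O(n^5\log n\log^2m)$ comparison queries.
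\end{theorem}

\begin{proof}
In line~\ref{line:refill}, apply Lemma~\ref{lem:refill} with every size function replaced by cardinality, which takes no queries.
Section~\ref{sec:robust} and Lemmas~\ref{lem:local}, \ref{lem:search}, and~\ref{lem:phase} do not use additivity.
Every phase that does not return now removes at least a $1/(4n)$ fraction of the items in the pool.
The pool of an open state is nonempty, so there are $O(n\log m)$ phases, each with $O(n^4\log n\log m)$ queries.
\end{proof}

\section{Conclusion and Open Problems}

We proved the logarithmic comparison-query bound for EF1 by combining an auction, a reweighting search, and repeated refills.
One argument covers goods and chores, and the algorithm runs in polynomial time.

Two gaps remain.
For additive goods, our dependence on $n$ is far from the lower bound $\Omega(n\log(m/n))$~\cite{Fei25}.
For monotone preferences, Lin, Liu, Tao, and Zhou~\cite{LLTZ26b} ask whether $O(\log m)$ comparisons suffice for every fixed $n$.
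Theorem~\ref{thm:monotone} places the complexity between $\log m$ and $\log^2m$, but does not settle their question.

\section*{Declaration of AI Usage}
The proofs and the text of this paper were produced by an AI system.
They have not been formally verified.

\end{document}
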